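# A SHORT PROOF OF THE FORMULA FOR THE DIMENSION OF A SKEW SHIFTED YOUNG DIAGRAM

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $g_{\lambda/\mu}$ be the number of standard tableaux of skew shifted shape $\lambda/\mu$. V. N. Ivanov [1, Theorem 1.6] expressed this number through the factorial Schur $P$-function $P^*_\mu$, and used the result to reprove M. L. Nazarov's description of the projective characters of $S(\infty)$. In §1 we give a short self-contained proof of Ivanov's formula.

The three earlier proofs known to us all proceed one square at a time.

- The proof in [1] checks the branching rule in $\lambda$. It needs the vanishing theorem for $P^*_\mu$, and it quotes Schur's product formula for $g_\lambda$ and a rational identity.
- The proof indicated in [2, §7] follows the treatment of ordinary diagrams by A. Okounkov and G. Olshanski [3, §9]. It needs the vanishing theorem and a Pieri-type formula, which [2] deduces from an interpolation characterization of $P^*_\mu$.
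- F. Petrov's proof [4, §§6–7] uses Laurent series, Schur's Pfaffian and interpolation on a simplex.

We remove a whole part at a time instead. The definition of $P^*_\mu$ is already a recursion of this kind, and the Leibniz rule gives the same recursion for tableaux. The only other fact needed about $P^*_\mu$ is that $P^*_{(1)}=x_1+\dots+x_n$; not even polynomiality is used. Schur's formula comes out of the same induction. The vanishing theorem and the Pieri-type formula become corollaries, which we record in §2.

Adding a square by means of a derivation of an exterior algebra is a known device for ordinary diagrams; see L. Gatto [5]. Our relation (1.5) is an elementary form of a commutation relation familiar from the fermionic theory of Schur $Q$-functions. The recursion (1.4) can also be read off from the Pfaffian formula [2, Theorem 7.5], which is deduced there from Ivanov's formula. The contribution of this note is to prove that recursion directly and to show that it suffices.

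## §1. Proof of the dimension formula

Throughout, $\lambda,\mu,\nu$ are strict partitions, possibly empty. We regard $\lambda$ as the decreasing sequence of its positive parts, with length $l(\lambda)$ and sum $|\lambda|$. For any finite sequence $x$, let $x[i]$ be $x$ with its $i$th entry deleted. Put
$$(x\downharpoonright a)=x(x-1)\cdots(x-a+1),\qquad (x\downharpoonright 0)=1.$$

**Definition 1.1** (A. Okounkov; see [1, Definition 1.2]). For $x=(x_1,\dots,x_n)$ and $l=l(\mu)\le n$, put
$$P^*_\mu(x)=\frac1{(n-l)!}\sum_{\omega\in S(n)}\ \prod_{i\le l}\Big((x_{\omega(i)}\downharpoonright\mu_i)\prod_{i<j\le n}\frac{x_{\omega(i)}+x_{\omega(j)}}{x_{\omega(i)}-x_{\omega(j)}}\Big).$$
For $l>n$, put $P^*_\mu(x)=0$.

In particular, $P^*_\varnothing=1$. As in [1], $P^*_\mu(\lambda)$ means $P^*_\mu(\lambda_1,\dots,\lambda_{l(\lambda)})$; no denominator vanishes at this point. We also write
$$A_i(x)=\prod_{j\ne i}\frac{x_i+x_j}{x_i-x_j},\qquad H(\lambda)=\prod_i\lambda_i!\,\prod_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.$$

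**Proposition 1.2.** *For $\mu\ne\varnothing$ and $1\le i\le l(\lambda)$,*
$$P^*_\mu(x)=\sum_{s=1}^n(x_s\downharpoonright\mu_1)\,A_s(x)\,P^*_{\mu[1]}(x[s]),\tag{1.1}$$
$$H(\lambda)=(-1)^{i-1}\lambda_i!\,A_i(\lambda)\,H(\lambda[i]),\tag{1.2}$$
$$P^*_{(1)}(x)=x_1+\dots+x_n.\tag{1.3}$$

*Proof.* For (1.1), group the terms of Definition 1.1 by the value $s=\omega(1)$; if $l(\mu)>n$, both sides are zero. For (1.2), collect the factors of $H(\lambda)$ that involve $\lambda_i$. By (1.1), $P^*_{(1)}(x)=\sum_s x_sA_s(x)$. So (1.3) follows by comparing the coefficients of $z^{-1}$ at $z=\infty$ in the classical partial fraction expansion
$$\prod_{j=1}^n\frac{z+x_j}{z-x_j}=1+\sum_{s=1}^n\frac{2x_sA_s(x)}{z-x_s}.\qquad\square$$

We turn to tableaux. The shifted diagram of $\lambda$ consists of the squares $(i,j)$ with $1\le i\le l(\lambda)$ and $i\le j<i+\lambda_i$. We write $\mu\subset\lambda$ for inclusion of diagrams, and $\mu\nearrow\nu$ when $\nu$ is obtained from $\mu$ by adding one square.

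For $\mu\subset\lambda$, a standard tableau of shape $\lambda/\mu$ numbers the squares of $\lambda$ outside $\mu$ by $1,\dots,|\lambda|-|\mu|$, increasingly along rows and columns. Equivalently, it is a chain $\mu\nearrow\dots\nearrow\lambda$ of strict partitions. Let $g_{\lambda/\mu}$ be the number of these tableaux, let $g_\lambda=g_{\lambda/\varnothing}$, and put
$$d_{\lambda/\mu}=\frac{g_{\lambda/\mu}}{(|\lambda|-|\mu|)!}.$$
If $\mu\not\subset\lambda$, both $g_{\lambda/\mu}$ and $d_{\lambda/\mu}$ are defined to be zero.

**Proposition 1.3.** *For $\mu\ne\varnothing$ and every $\lambda$,*
$$d_{\lambda/\mu}=\sum_{i:\ \lambda_i\ge\mu_1}\frac{(-1)^{i-1}}{(\lambda_i-\mu_1)!}\;d_{\lambda[i]/\mu[1]}.\tag{1.4}$$

*Proof.* The exterior algebra over $\mathbb Q$ on generators $e_1,e_2,\dots$ has the basis $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots e_{\lambda_{l(\lambda)}}$, where $e_\varnothing=1$. Let $D$ be its derivation, $D(uv)=(Du)v+u(Dv)$, with $De_a=e_{a+1}$. Put
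$$Uv=Dv+ve_1.$$

Each term of $Ue_\mu$ either raises one part of $\mu$ by $1$ or appends the part $1$. A term with a repeated index is zero, and in every other term the indices still decrease. Hence $Ue_\mu=\sum_{\mu\nearrow\nu}e_\nu$, and therefore
$$\exp(U)\,e_\mu=\sum_\lambda d_{\lambda/\mu}\,e_\lambda .$$
This is a formal sum, with finitely many terms of each weight $|\lambda|$.

By the Leibniz rule,
$$U(e_av)=e_{a+1}v+e_a\,Uv.\tag{1.5}$$
Iterating gives $U^N(e_av)=\sum_j\binom Nj e_{a+j}\,U^{N-j}v$, that is,
$$\exp(U)(e_av)=\Big(\sum_{b\ge a}\frac{e_b}{(b-a)!}\Big)\exp(U)\,v.$$

Take $a=\mu_1$ and $v=e_{\mu[1]}$, and compare the coefficients of $e_\lambda$. A product $e_be_\nu$ contributes only when $b=\lambda_i$ and $\nu=\lambda[i]$ for some $i$, and then it equals $(-1)^{i-1}e_\lambda$. This gives (1.4). $\square$

We can now prove the main result.

**Theorem 1.4** (V. N. Ivanov [1]). *For all strict partitions $\lambda$ and $\mu$,*
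$$P^*_\mu(\lambda)=H(\lambda)\,d_{\lambda/\mu}.\tag{1.6}$$
*In particular, if $k=|\lambda|\ge m=|\mu|$, then*
$$g_\lambda=\frac{k!}{H(\lambda)},\qquad g_{\lambda/\mu}=g_\lambda\cdot\frac{P^*_\mu(\lambda)}{(k\downharpoonright m)}.\tag{1.7}$$

*Proof.* We prove (1.6) for all $\mu$ by induction on $l(\lambda)$. For $\lambda=\varnothing$, both sides are $1$ if $\mu=\varnothing$ and $0$ otherwise. Let $\lambda\neq\varnothing$.

Suppose first that $\mu\ne\varnothing$. Multiply (1.4) by $H(\lambda)$ and use (1.2). The signs cancel. The number $(\lambda_i\downharpoonright\mu_1)$ equals $\lambda_i!/(\lambda_i-\mu_1)!$ when $\lambda_i\ge\mu_1$, and is zero otherwise. Thus
$$H(\lambda)\,d_{\lambda/\mu}=\sum_{i=1}^{l(\lambda)}(\lambda_i\downharpoonright\mu_1)\,A_i(\lambda)\;H(\lambda[i])\,d_{\lambda[i]/\mu[1]}.$$
By the induction hypothesis and (1.1), the right-hand side is $P^*_\mu(\lambda)$.

Now let $\mu=\varnothing$. Every chain from $\varnothing$ to $\lambda$ passes through $(1)$, so $d_{\lambda/\varnothing}=d_{\lambda/(1)}/|\lambda|$. The case just proved and (1.3) give
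$$H(\lambda)\,d_{\lambda/\varnothing}=P^*_{(1)}(\lambda)/|\lambda|=1=P^*_\varnothing(\lambda).$$
This completes the induction.

The first formula in (1.7) is (1.6) for $\mu=\varnothing$. Substituting it into $g_{\lambda/\mu}=(k-m)!\,P^*_\mu(\lambda)/H(\lambda)$ gives the second. $\square$

For example, take $\lambda=(4,2,1)$ and $\mu=(2,1)$. Then (1.4), multiplied by $4!$, reads
$$g_{\lambda/\mu}=\tbinom42\,g_{(2,1)/(1)}-g_{(4,1)/(1)}=6-3=3.$$
On the other side, (1.1) gives $P^*_\mu(\lambda)=180-90=90$, and $g_\lambda=7$. So (1.7) gives $7\cdot90/(7\cdot6\cdot5)=3$.

**Remark 1.5.** The ordinary case corresponds to $D$ in place of $U$. Encode an ordinary partition $\eta$ with at most $r$ parts by $e_{\eta_1+r}e_{\eta_2+r-1}\cdots e_{\eta_r+1}$. Then $D$ adds a square. Since $\exp(D)$ is multiplicative, the number of standard tableaux of shape $\eta/\kappa$ is given by Aitken's determinant
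$$(|\eta|-|\kappa|)!\,\det\big[1/(\eta_i-\kappa_j-i+j)!\big]_{i,j=1}^r,$$
where $1/t!=0$ for $t<0$. The shifted case differs only by the term $ve_1$, which starts a new row. It acts on the right, so it does not interfere with (1.5).

## §2. The vanishing property and the Pieri-type formula

The following facts were ingredients of the proofs in [1] and [2]. Here they follow from (1.6).

**Corollary 2.1** (cf. [1, Theorem 1.5]). *If $\mu\not\subset\lambda$, then $P^*_\mu(\lambda)=0$. If $\mu\subset\lambda$, then $P^*_\mu(\lambda)>0$. Moreover, $P^*_\mu(\mu)=H(\mu)$.*

*Proof.* We have $H(\lambda)>0$ and $d_{\mu/\mu}=1$. The number $d_{\lambda/\mu}$ is positive if $\mu\subset\lambda$ and zero otherwise. $\square$

**Corollary 2.2** (cf. [2, Corollary 6.3]). *For $x=(x_1,\dots,x_n)$,*
$$(x_1+\dots+x_n-|\mu|)\,P^*_\mu(x)=\sum_{\mu\nearrow\nu}P^*_\nu(x).$$

*Proof.* If $|\lambda|>|\mu|$, sorting chains by their first step gives
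$$(|\lambda|-|\mu|)\,d_{\lambda/\mu}=\sum_{\mu\nearrow\nu}d_{\lambda/\nu}.$$
If $|\lambda|\le|\mu|$, both sides of this equality are zero. By (1.6), the asserted identity of rational functions therefore holds at every strict partition of length $n$. These points are Zariski dense in $\mathbb Q^n$, so it holds identically. $\square$
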